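\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\title{\bf Auxiliary matrices for the six-vertex model at $q^N=1$.\\
Commutativity and complete strings from the $TQ$ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korff conjectured, and proved for $N=3$, that the nilpotent auxiliary
matrices of the six-vertex model at $q^N=1$ commute, and that the complete
strings in their eigenvalues are given by the Fabricius--McCoy expression for
the Drinfeld polynomial. We give an elementary proof for all $N\geq 3$.
Earlier proofs construct an intertwiner for two auxiliary spaces. Here none is
needed. For generic $q$ and twisted boundary conditions, Baxter's $TQ$
equation and a Wronskian identity are recursions for the coefficients of the
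auxiliary matrix. They show at once that this matrix factorises and that it
lies in the commutative algebra generated by the transfer matrix. Summing a
geometric series takes us back to the root of unity.
\end{abstract}

\section{Introduction}

We consider the six-vertex transfer matrix $T(z)$ on $M$ sites, which belongs
to the periodic XXZ chain
\begin{equation}
H=\sum_{m=1}^{M}\Big(\sigma_m^x\sigma_{m+1}^x+\sigma_m^y\sigma_{m+1}^y
+\frac{q+q^{-1}}{2}\,(\sigma_m^z\sigma_{m+1}^z-1)\Big),
\end{equation}
when $q$ is a primitive root of unity of order $N\geq 3$. Let $N'$ be the
order of $q^2$, so that $N'=N$ for odd $N$ and $N'=N/2$ for even $N$. A
\emph{complete string} is a set $\{zq^{2\ell}:\ell\in\mathbb Z_{N'}\}$ with
$z\neq0$. Complete strings drop out of the Bethe ansatz equations, and they
accompany the degeneracies caused by the loop symmetry of the model
\cite{DFM,FM}. Their positions can be read off from the eigenvalues of an
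auxiliary matrix in the sense of Baxter \cite{Bx}.

\subsection{Auxiliary matrices and intertwiners}

Korff \cite{K1,K2} constructed auxiliary matrices $Q_\mu(z)$,
$\mu\in\mathbb C^\times$, from the $N'$-dimensional nilpotent representations
of $U_q(sl_2)$. In \cite{K2} he made two conjectures. The first says that
these matrices commute. The second describes their complete strings in terms
of the Bethe roots. He proved both for $N=3$, by computing a $9\times9$
intertwiner and by decomposing a tensor product of two auxiliary spaces. He
later extended the decomposition to all $N$, taking commutativity as a
hypothesis \cite{K3}, and found the intertwiners for $N=4,6$ \cite{K4}.

The closest work to ours is that of Miao, Lamers and Pasquier \cite{MLP}, who
treat all roots of unity, building on \cite{LP,VOF}. They use an $R$-matrix for
two auxiliary spaces to show that a two-parameter transfer matrix commutes and
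factorises. From this they derive the Wronskian, $TQ$ and fusion relations
and the formula for the strings. Weston \cite{W} obtains a factorisation for
cyclic representations, again from an intertwiner. Thus the contribution of
the present article is the proof. We start from the $TQ$ equation and deduce
commutativity and factorisation from it by comparing coefficients.

\subsection{Results and outline of the article}

The matrices $T$ and $Q_\mu$ are defined in Section 2, with the normalisations
of \cite{K2}. Put
\begin{equation}
S^z=\tfrac12\sum_m\sigma^z_m,\qquad \phi(z)=(z-1)^M,\qquad
t(z)=q^{-M/2}\phi(zq^2)\,T(z),\qquad x_d=zq^{2d}.
\end{equation}
The fusion matrices $W_d=W_d(z)$ are determined by $W_0=0$, $W_1=\phi(x_1)$
and
\begin{equation}\label{fus}
t(x_d)\,W_d=\phi(x_d)\,W_{d+1}+\phi(x_{d+1})\,W_{d-1},\qquad d\geq1 .
\end{equation}

\medskip\noindent\textbf{THEOREM 1.} \emph{For all $N\geq3$ and $M\geq 1$ the
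matrices $Q_\mu(z)$, $Q_\nu(w)$, $T(u)$ and $S^z$ commute with one another,
and}
\begin{equation}\label{QQ}
Q_\mu(z)\,Q_\nu(z\nu^2q^2)=Q_{\mu\nu q}(z\nu^2q^2)
\Big[\phi(zq^2)+q^{N'S^z}W_{N'-1}(zq^2)\Big].
\end{equation}
\emph{For $N=3$ the bracket equals $(zq^2-1)^M+q^M(z-1)^MT(zq)$.}

\medskip
The spectral analysis of \cite{K2} assumes that $M$ is even. We also allow odd
$M$ when $N$ is odd. Eigenvalues are denoted by the same symbols as the
matrices.

\medskip\noindent\textbf{THEOREM 2.} \emph{Let $M$ be even or $N$ be odd.
Consider a common eigenvector of the matrices in Theorem 1 whose eigenvalue
$Q_\mu(z)$ is not identically zero. Then}
\begin{gather}
Q_\mu(z)=\mathcal N_\mu\,z^{n_\infty}\,P_B(z)\;\mu^{2n_B}P_B(z\mu^{-2})\;
P_S(z^{N'},\mu),\label{QP}\\
P_B(z)=\prod_{j=1}^{n_B}(z-z_j^B),\qquad
P_S(z^{N'},\mu)=\prod_{j=1}^{n_S}\big(z^{N'}-z_j^S(\mu)^{N'}\big).\notag
\end{gather}
\emph{Here $\mathcal N_\mu$ is a constant $\mathcal N\ne0$ times a power of
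$\mu$. The $z_j^B$ are non-zero, do not depend on $\mu$ and contain no
complete string. For each $j$ there is a constant $z_j^S\neq0$ such that}
\begin{equation}\label{zS}
z_j^S(\mu)=z_j^S\qquad\text{\emph{or}}\qquad z_j^S(\mu)=z_j^S\mu^2 .
\end{equation}
\emph{With a sign $\epsilon$, which is $+1$ for odd $N$, one has}
\begin{align}
t(z)P_B(z)&=\epsilon\Big[q^{n_\infty}\phi(z)P_B(zq^2)
+q^{-n_\infty}\phi(zq^2)P_B(zq^{-2})\Big],\label{TPB}\\
\mathcal N\,P_S(z^{N'},1)&=\epsilon\,z^{-n_\infty}\sum_{\ell\in\mathbb Z_{N'}}
\frac{q^{(1-2\ell)n_\infty}\,(zq^{2\ell}-1)^M}
{P_B(zq^{2\ell})\,P_B(zq^{2\ell-2})}.\label{PD}
\end{align}
\emph{The eigenvalue of $T$ determines $n_\infty$, $P_B$ and
$P_S(z^{N'},1)$. It therefore allows for at most $2^{n_S}$ eigenvalues
\eqref{QP}, up to the factor $\mathcal N_\mu$.}

\medskip
Setting $z=z_j^B$ in \eqref{TPB} gives the Bethe ansatz equations, to be read
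with denominators cleared,
\begin{equation}\label{BE}
\bigg(\frac{1-z_j^Bq^2}{q-z_j^Bq}\bigg)^{M}=q^{2n_\infty+2n_B-M}
\prod_{k\neq j}\frac{z_j^Bq^2-z_k^B}{z_j^B-z_k^Bq^2}.
\end{equation}
We shall see that the phase in front of the product is $1$ for real
eigenvectors, as found in \cite{K2}, and also for all eigenvectors with
$q^{2S^z}=1$.

The two theorems are Conjectures 1 and 2 of \cite{K2}, together with the
functional equation proved there for $N=3$. In the arXiv version of that paper
\eqref{PD} is printed with the phase $q^{2(\ell+1)n_\infty}$ and with
$P_B(zq^{2(\ell+2)})$ in the denominator. For $N=3$ this denominator agrees
with ours, and our phase equals $q^{-2(\ell+1)n_\infty}$. An example in
Section 7 shows that the minus sign is needed. For $N>3$ the shift $\ell+2$ is
to be read as $\ell-1$, as in \cite{K3}.

Section 2 extends the auxiliary matrices to all $|q|=1$ and to twisted
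boundary conditions. Section 3 proves the $TQ$ equation, and Section 4
contains the main argument. Theorems 1 and 2 are deduced in Sections 5 and 6.
Section 7 gives examples and a comparison with earlier proofs. The only result
we use without proof is the commutativity of the six-vertex transfer matrices.

\section{Definitions}

Square roots matter only for odd $M$. For odd $N$ we take
$q^{1/2}=q^{(N+1)/2}$, and in \eqref{QQ} the root of $\mu\nu q$ is the product
of the roots of its factors. Let
\begin{equation}
r(x)=\begin{pmatrix}\diag(a,b)&c\,\sigma^-\\ xc\,\sigma^+&\diag(b,a)
\end{pmatrix},\qquad a=xq^2-1,\quad b=q(x-1),\quad c=q^2-1,
\end{equation}
where the four entries act on one site of the chain. The transfer matrix with
twist $\kappa$ is
\begin{equation}
t(x)=q^{-M/2}\tr\big[\diag(\kappa^{-1},\kappa)\,r_M(x)\cdots r_1(x)\big].
\end{equation}
Lower indices label the sites. At $\kappa=1$ this is the matrix $t$ of the
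introduction, and it defines $T$. For all $q$ and $\kappa$ one has
\begin{equation}\label{tt}
[t(x),t(x')]=[t(x),S^z]=0 .
\end{equation}
This is the classical consequence of the Yang--Baxter equation
\cite[Chapter 9]{Bx}. The twist does not affect it, because the $R$-matrix
commutes with $g\otimes g$ for diagonal $g$. We work in a fixed spin sector and
put $\omega=\kappa q^{S^z}$. Since $r(0)$ is triangular,
\begin{equation}\label{t0}
t(0)=(-1)^M(\omega+\omega^{-1}).
\end{equation}

Korff's auxiliary matrix is
$Q_\mu(z)=\tr L^\mu_M(z/\mu)\cdots L^\mu_1(z/\mu)$, where
\begin{equation}\label{Lmu}
L^\mu(w)=\begin{pmatrix}
wq\,\mathsf k-\mathsf k^{-1}& wq(q-q^{-1})\,\mathsf k\,\mathsf f\\
(q-q^{-1})\,\mathsf e\,\mathsf k^{-1}& wq\,\mathsf k^{-1}-\mathsf k
\end{pmatrix}.
\end{equation}
Now the rows and columns refer to a site. The entries act on the auxiliary
space with basis $v_0,\dots,v_{N'-1}$, over which the trace is taken, by
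\[
\mathsf k v_n=\mu^{-\frac12}q^{-n-\frac12}v_n,\qquad
\mathsf f v_n=v_{n+1},\qquad
\mathsf e v_n=\frac{\mu+\mu^{-1}-\mu q^{2n}-\mu^{-1}q^{-2n}}{(q-q^{-1})^2}\,
v_{n-1},
\]
with $v_{-1}=v_{N'}=0$.

\subsection{A two parameter family of auxiliary matrices}

We use the two-parameter form of these matrices; compare \cite{RW,K4,LP,MLP}.
Let $q$ be any number with $|q|=1$, and let $0<\kappa<1$. On the Hilbert space
with orthonormal basis $v_0,v_1,\dots$ define the bounded operators
\[
Kv_n=q^nv_n,\qquad fv_n=v_{n+1},\qquad ev_n=q(q^n-q^{-n})v_{n-1},
\]
and set
\begin{equation}\label{L}
L(x,y)=\begin{pmatrix}A&B\\C&D\end{pmatrix}
=\begin{pmatrix}yK^{-1}-K&f\\ e\,(yK^{-1}-xK)&xq^2K-K^{-1}\end{pmatrix}.
\end{equation}
Let $Y_n(x,y)=\langle v_n|L_M\cdots L_1|v_n\rangle$, an operator on the chain,
and put
\begin{equation}
X(x,y)=\sum_{n\geq0}\kappa^{2n}Y_n(x,y),\qquad
X_d(x,y)=\sum_{0\le n<d}\kappa^{2n}Y_n(x,y).
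\end{equation}
The $Y_n$ are polynomials in $x,y$ of degree at most $M$, with coefficients
bounded uniformly in $n$ and $q$. Hence $X$ is a polynomial in $x,y$ which
depends continuously on $q$.

We call the eigenvalues of $A$, $D$ and $BC$ on $v_n$ the \emph{weights}:
\begin{equation}\label{wts}
A_n=yq^{-n}-q^n,\qquad D_n=xq^{n+2}-q^{-n},\qquad
E_n=q\,(x+y-xq^{2n}-yq^{-2n}).
\end{equation}
A non-zero entry of $Y_n$ comes from a closed path on the indices, starting at
$n$, in which $B$ is a step up and $C$ is a step down. Such a path crosses each
edge $\{k-1,k\}$ equally often in both directions. So $Y_n$ conserves $S^z$,
its non-zero entries are monomials in the weights, and an edge with $E_k=0$
cannot be crossed. Counting up and down spins gives the \emph{scaling rule}:
\begin{equation}\label{rule}
(A_k,D_k,E_k)\to(\xi A_k,\eta D_k,\xi\eta E_k)\ \text{ for all }k
\quad\text{multiplies $Y_n$ by}\quad \xi^{M/2+S^z}\eta^{M/2-S^z}.
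\end{equation}

Now compare the weights with index $n+d$ at $(x,y)=(z,x_d)$ to those with
index $n$ at $(x_d,z)$. By \eqref{wts} the former are obtained from the latter
by the factors $(q^d,q^{-d},1)$. In particular $E_d=0$ at $(z,x_d)$. Therefore
\begin{equation}\label{shift}
Y_{n+d}(z,x_d)=q^{2dS^z}\,Y_n(x_d,z),\qquad n,d\geq 0.
\end{equation}
This is the familiar splitting of a reducible Verma module
\cite{BLZ,LP,MLP}. Summation over $n$ gives
\begin{equation}\label{W}
W_d(z):=\omega^{1-d}X_d(z,x_d)=\omega^{1-d}X(z,x_d)-\omega^{1+d}X(x_d,z).
\end{equation}
Section 4 shows that these $W_d$ obey \eqref{fus}, which justifies the
notation. Clearly $W_0=0$. For $d=1$ we have $E_1=0$ and $A_0=D_0=zq^2-1$, so
$W_1=\phi(zq^2)$. This is the Wronskian identity
\begin{equation}\label{Wr}
X(z,zq^2)-\omega^2X(zq^2,z)=\phi(zq^2).
\end{equation}

\section{The $TQ$ equation}

We prove by Baxter's method of triangularisation \cite{Bx} that
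\begin{equation}\label{TQ}
t(x)\,X(x,y)=\omega^{-1}\phi(xq^2)\,X(xq^{-2},y)+\omega\,\phi(x)\,X(xq^2,y).
\end{equation}
Fix $y$, and let $\alpha$ and $\beta(x)$ be the two rows of \eqref{L}. The
relations $eK=qKe$, $ef=q^2K-K^{-1}$ and $fe=q(K-K^{-1})$ give
\[
e\alpha=\beta(1),\qquad \alpha e=q\,\beta(q^{-2}),\qquad
\beta(x)\,e=q\,e\,\beta(xq^{-2}).
\]
Regard $r(x)L(x,y)$ as a $2\times2$ matrix in the auxiliary space of $r$, and
put
\[
\Lambda=J^{-1}\,r(x)L(x,y)\,J,\qquad J=\begin{pmatrix}1&0\\xe&1\end{pmatrix}.
\]
Written in terms of their rows, three blocks of $\Lambda$ are
\begin{align*}
\Lambda_{11}&=\begin{pmatrix}a\alpha\\ b\beta(x)+xcq\,\beta(q^{-2})\end{pmatrix}
=a\,\diag(1,q)\,L(xq^{-2},y),\\
\Lambda_{22}&=\begin{pmatrix}b\alpha\\ a\beta(x)-xc\,\beta(1)\end{pmatrix}
=(x-1)\diag(q,1)\,L(xq^{2},y),\\
\Lambda_{21}&=x\begin{pmatrix}c\beta(x)+bq\,\beta(q^{-2})-a\beta(1)\\
a\beta(x)e-aq\,e\beta(xq^{-2})\end{pmatrix}=0 .
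\end{align*}
Each line uses one linear relation between three values of $\beta$. As
$\beta(u)$ is affine in $u$, it suffices to check this relation for the scalar
functions $1$ and $u$, which is immediate.

Let $\Gamma=\diag(\kappa^{-1},\kappa)\otimes\diag(\kappa^{2n})_{n\geq0}$. This
operator is of trace class and commutes with $J$. Hence
$t(x)X(x,y)=q^{-M/2}\tr[\Gamma\Lambda_M\cdots\Lambda_1]$. The product is
triangular, and its two diagonal blocks contribute the two terms of
\eqref{TQ}.

\section{Commutativity and factorisation}

In this section $q$ is not a root of unity. Let $\mathcal A$ be the unital
algebra generated by the coefficients of $t(x)$ in our spin sector. It is
commutative by \eqref{tt}.

Write $X(x,y)=\sum_kx^kX^{(k)}(y)$. By \eqref{t0}, the coefficient of $x^k$ in
the $TQ$ equation reads
\begin{equation}\label{rec1}
(1-q^{-2k})(\omega^{-1}-\omega q^{2k})\,X^{(k)}(y)
=\sum_{j<k}a_{kj}\,X^{(j)}(y),
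\end{equation}
with $a_{kj}\in\mathcal A$ independent of $y$. For $k\geq1$ the scalar on the
left is non-zero, since $q^{2k}\ne1$ and $|\omega|<1$. By induction on $k$,
\begin{equation}\label{fact}
X(x,y)=\mathsf F(x)\,\mathsf G(y),\qquad
\mathsf F\in\mathcal A[x],\quad \mathsf F(0)=1,\quad \mathsf G(y)=X(0,y).
\end{equation}
Insert this into the Wronskian \eqref{Wr}. In terms of the coefficients of
$\mathsf F$, $\mathsf G$ and $\phi$ we find
\begin{equation}\label{rec2}
(q^{2k}-\omega^2)\,\mathsf G^{(k)}=q^{2k}\phi^{(k)}
-\sum_{j<k}(q^{2j}-\omega^2q^{2k-2j})\,\mathsf F^{(k-j)}\mathsf G^{(j)},
\qquad k\geq0 .
\end{equation}
Again the scalar on the left is non-zero, so $\mathsf G\in\mathcal A[y]$. Thus
$\mathsf F$, $\mathsf G$ and $t$ all commute, and
\begin{gather}
[X(x,y),X(x',y')]=[X(x,y),t(x')]=0,\label{comm}\\
X(x,y)\,X(x',y')=X(x',y)\,X(x,y').\label{exch}
\end{gather}

We need two further identities. Let $u_d=\omega^d\mathsf F(x_d)$. Substituting
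\eqref{fact} into \eqref{W} gives
\[
W_du_{d-1}-W_{d-1}u_d=u_0\big[\mathsf F(x_{d-1})\mathsf G(x_d)
-\omega^2\mathsf F(x_d)\mathsf G(x_{d-1})\big],
\]
and hence, by \eqref{Wr},
\begin{equation}\label{cas}
W_d\,u_{d-1}-W_{d-1}\,u_d=\phi(x_d)\,u_0,\qquad d\geq 1 .
\end{equation}
Eliminate $u_0$ between the cases $d$ and $d+1$, and use \eqref{TQ}:
\[
\big[\phi(x_d)W_{d+1}+\phi(x_{d+1})W_{d-1}\big]u_d
=W_d\big[\phi(x_{d+1})u_{d-1}+\phi(x_d)u_{d+1}\big]=W_d\,t(x_d)\,u_d .
\]
The polynomial $u_d$ is invertible near $z=0$, so the fusion relation
\eqref{fus} follows. Finally, multiplication by $\mathsf G(y)$ shows that
\eqref{cas} also holds with $u_d=\omega^dX(x_d,y)$. We use it in this form
from now on.

\section{The functional equation at roots of unity}

For fixed $\kappa$, the identities \eqref{fus} and \eqref{comm}--\eqref{cas}
are continuous in $q^{1/2}$, so they hold on the whole unit circle. Let $q$ be
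a primitive $N$th root of unity again. Then $q^{N'}=\pm1$ and $E_{N'}=0$. The
shift $n\to n+N'$ multiplies the weights by $(q^{N'},q^{N'},1)$. Hence
$Y_{n+N'}=q^{N'M}Y_n$, and summing the geometric series gives
\begin{equation}
X_{N'}(x,y)=\big(1-\kappa^{2N'}q^{N'M}\big)\,X(x,y).
\end{equation}
The identities \eqref{TQ} and \eqref{comm}--\eqref{cas} are homogeneous in
$X$, so they hold for $X_{N'}$. So does \eqref{Wr}, with the factor
$1-\kappa^{2N'}q^{N'M}$ on its right side. All terms in these identities and
in \eqref{fus} are now Laurent polynomials in $\kappa$. We may therefore put
$\kappa=1$, as we do henceforth.

The weights of $L^\mu(z/\mu)$ are read off from \eqref{Lmu}. They are the
weights \eqref{wts} at $(x,y)=(z,z\mu^{-2})$, multiplied by
$((\mu q)^{1/2},(\mu q)^{-1/2},1)$. Since $E_{N'}=0$, the scaling rule gives
\begin{equation}\label{QX}
Q_\mu(z)=(\mu q)^{S^z}X_{N'}(z,z\mu^{-2}).
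\end{equation}
The commutation relations of Theorem 1 now follow from \eqref{comm}, and
\eqref{exch} yields
\[
Q_\mu(z)\,Q_\nu(z\nu^2q^2)=Q_{\mu\nu q}(z\nu^2q^2)\,X_{N'}(z,zq^2).
\]
In the last factor we split off the term $n=0$ and apply \eqref{shift} with
$d=1$:
\[
X_{N'}(z,zq^2)=\phi(zq^2)+q^{2S^z}X_{N'-1}(zq^2,z)
=\phi(zq^2)+q^{N'S^z}W_{N'-1}(zq^2).
\]
This is \eqref{QQ}. For $N=3$ we have $q^{3S^z}=1$, and \eqref{fus} gives
$W_2(zq^2)=t(zq)=q^M(z-1)^MT(zq)$. Theorem 1 is proved.

\section{Bethe roots and complete strings}

Assume the hypotheses of Theorem 2, and let $s$ be the spin of the
eigenvector. Then $q^{2N's}=q^{N'M}=1$. By \eqref{QX} the matrix $X_{N'}(x,y)$
acts on the eigenvector as a non-zero scalar polynomial. Choose $(x',y')$ in
\eqref{exch} where this polynomial does not vanish. We find that it is a
product $F(x)G(y)$ of two scalar polynomials. The right side of the Wronskian
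is now zero, so
\begin{equation}\label{Wr0}
F(z)\,G(zq^2)=q^{2s}F(zq^2)\,G(z).
\end{equation}
Thus the difference of multiplicities $\ord_zG-\ord_zF$ is constant on every
complete string. Remove from each of $F$ and $G$ its zeroes at the origin and
as many complete strings as possible. The remaining zeroes then coincide,
with multiplicities. After normalisation,
\begin{equation}\label{FG}
F(x)=x^{n_F}P_B(x)\,S_F(x^{N'}),\qquad
G(y)=q^{-s}\mathcal N\,y^{n_G}P_B(y)\,S_G(y^{N'}),
\end{equation}
where $P_B,S_F,S_G$ are monic and non-zero at the origin, and $P_B$ contains
no complete string. Substitution into \eqref{QX} gives \eqref{QP} with
\[
n_\infty=n_F+n_G,\qquad \mathcal N_\mu=\mathcal N\mu^{s-2\deg G}.
\]
It also gives \eqref{zS}: the strings of $F$ are constant, and those of $G$
scale with $\mu^2$.

The lowest terms of \eqref{Wr0} show that $q^{2n_G}=q^{2s+2n_F}$. Hence
\[
\rho:=q^{s+2n_F}=\epsilon\,q^{n_\infty},\qquad \epsilon=\pm1 .
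\]
For odd $N$ we have $\epsilon^N=1$, so $\epsilon=1$. Inserting \eqref{FG} into
the $TQ$ equation and cancelling common factors gives \eqref{TPB}.

By \eqref{fus} each $W_d$ acts on our vector as a scalar, which is determined
by the eigenvalue of $T$. The same cancellation in \eqref{cas} replaces $u_d$
by $p_d=\rho^dP_B(x_d)$, so that
\[
\frac{W_d}{p_d}-\frac{W_{d-1}}{p_{d-1}}=\frac{p_0\,\phi(x_d)}{p_d\,p_{d-1}} .
\]
Sum over $d=1,\dots,N'$. We have $p_{N'}=q^{N's}P_B(z)$, and
$Q_1(z)=q^{N's}W_{N'}(z)$ by \eqref{W} and \eqref{QX}. The result is
\begin{equation}
Q_1(z)=P_B(z)^2\sum_{d=1}^{N'}
\frac{\rho^{1-2d}\,\phi(x_d)}{P_B(x_d)\,P_B(x_{d-1})}.
\end{equation}
On the other hand $Q_1(z)=\mathcal N z^{n_\infty}P_B(z)^2P_S(z^{N'},1)$, and
\eqref{PD} follows.

Finally, $Q_1=\pm W_{N'}$ is determined up to sign by the eigenvalue of $T$.
Its order at the origin is $n_\infty$. Since $P_B^2$ contains no complete
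string, the complete strings of $Q_1$ make up $P_S(z^{N'},1)$, and the
remaining zeroes determine $P_B$. Only the $n_S$ alternatives \eqref{zS} are
left open. Theorem 2 is proved.

\subsection{The sum rule}

It remains to justify the remark after \eqref{BE}. For $|x|=|y|=1$, complex
conjugation multiplies the weights \eqref{wts} by
$(-y^{-1},-x^{-1}q^{-2},x^{-1}y^{-1}q^{-2})$. By the scaling rule, the
entrywise conjugate of $X_{N'}$ in the spin sector $s$ is
\begin{equation}\label{conj}
\overline{X_{N'}(x,y)}=(-1)^M(xq^2)^{s-M/2}\,y^{-s-M/2}\,X_{N'}(x,y).
\end{equation}
For a real eigenvector the eigenvalue $F(x)G(y)$ obeys the same identity.
Comparing extreme powers we get
\begin{equation}\label{deg}
n_F+\deg F=M/2-s,\qquad n_G+\deg G=M/2+s .
\end{equation}
Suppose instead that $q^{2s}=1$. Then
$X_{N'}(0,0)=(-1)^M\sum_{n<N'}q^{2ns}=(-1)^MN'$, so no eigenvalue vanishes
identically, and $n_F=n_G=0$. By \eqref{conj} the degrees in $x$ and $y$ are at
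most $M/2-s$ and $M/2+s$, and the coefficient of $x^{M/2-s}y^{M/2+s}$ is a
non-zero scalar. So \eqref{deg} holds for every eigenvector in such a sector.

In both cases \eqref{deg}, \eqref{FG} and $\rho^2=q^{2n_\infty}$ give
\[
M=2n_\infty+2n_B+N'n_S,\qquad q^{2n_\infty+2n_B-M}=1,\qquad
\mathcal N_\mu=\mathcal N\mu^{-M/2-n_B-N'\deg S_G}.
\]
These are the sum rule, the phase and the normalisation obtained in \cite{K2}
for real eigenvectors.

\section{Discussion}

\subsection{The Drinfeld polynomial and examples for $N=3$}

The right side of \eqref{PD} is the expression which Fabricius and McCoy
\cite{FM} proposed for the classical Drinfeld polynomial. Theorem 2 identifies
it with the complete strings of the auxiliary matrix. Its further
identification with the Drinfeld polynomial of a loop algebra module is
verified in \cite{K2} only in examples, and we do not address it; see
\cite{D} for results on regular Bethe states.

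Let $N=3$, and consider the state with all spins up. Its eigenvalue is
\[
Q_\mu(z)=(\mu q)^{M/2}\sum_{n=0}^{2}(z\mu^{-2}q^{-n}-q^n)^M .
\]
For $M=6$ we find $P_B=1$, $n_\infty=0$ and $Q_1(z)=3(z^6-20z^3+1)$. This
agrees with \eqref{PD} and with the Drinfeld polynomial computed in \cite{K2}.

For $M=2$ we find $Q_\mu(z)=-6qz/\mu$, so $P_B=1$, $n_\infty=1$ and $n_S=0$.
The right side of \eqref{PD} is $-6q$, as it should be. The phase
$q^{2(\ell+1)n_\infty}$ would give $3q^2z$ instead. The state with both spins
down has the same eigenvalues of $T$ and of $Q_\mu$. So the auxiliary matrices
can be degenerate, contrary to the expectation in \cite{K2}. The number
$2^{n_S}$ counts the alternatives \eqref{zS}, and it is not always the
dimension of the eigenspace of $T$.

\subsection{Comparison with earlier proofs}

The proof in \cite{K2} takes the $TQ$ equation as its input and adds two
constructions on a tensor product of auxiliary spaces: an intertwiner for
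commutativity, and an exact sequence for \eqref{QQ}. In the approach of
\cite{LP,MLP}, the relations \eqref{comm} and \eqref{exch} come from
intertwiners which exchange one parameter between two auxiliary spaces.

Here the recursions \eqref{rec1} and \eqref{rec2} replace all of these
constructions, and the only local operator computation is the one for the
$TQ$ equation itself. The recursions are an instance of the classical power
series method for $q$-difference equations. The two-parameter matrix, its
splitting \eqref{W} and its truncation at roots of unity are taken from the
works cited above, and a sum formula for the fusion matrices like the one in
Section 6 appears in \cite{K3}. The reason for leaving the root of unity is
visible in \eqref{rec1}, whose left side vanishes there whenever $N'$ divides
$k$. This is the freedom to multiply a solution of the $TQ$ equation by
complete strings. For generic $q$ that freedom is absent, and the resulting
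identities survive the limit.

\end{document}
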